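\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Af}{\mathbb A}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
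\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\title{Optimal discrepancy bounds for minimal modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $f\colon X\to\Pj^n$ be a projective birational morphism, and let $(X,B)$ be an $\eps$-lc pair such that $K_X+B$ is $f$-nef and $\deg f_*B\le k$. We prove that every $f$-exceptional prime divisor has log discrepancy at most $2(5n)^{4n}(k/\eps)^n$ over $\Pj^n$. This order is optimal in $k$ and $\eps$ simultaneously; the exponents known before grow exponentially with $n$. The bound follows from an estimate for log canonical thresholds which holds over an arbitrary target and is also optimal in the degree of the target. As applications, we obtain Birkar's theorem on multiplicities of fibers without its auxiliary lc boundary, with a bound of optimal order, and we extend Jiao's boundedness theorem from $\Pj^n$ to all smooth targets of bounded degree.
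\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$. The dimension $n$ is at least two, $k$ and $r$ are positive integers, $0<\eps\le1$, and
\[
 C_n=(5n)^{4n}.
\]
The log discrepancy of a valuation $v$ with respect to $(X,B)$ is written $A(v,X,B)$.

Consider a birational morphism $f\colon X\to Y$ and an $\eps$-lc pair $(X,B)$ with $K_X+B$ nef over $Y$. The number $A(E,Y,0)$ measures how far above $Y$ an exceptional divisor $E\subset X$ lies. We determine how large it can be in terms of $\eps$ and the degree of $f_*B$.

Jiao \cite[Theorem~A]{Jiao} proved Birkar's conjecture that these morphisms are bounded when $Y=\Pj^n$ and $\deg f_*B\le k$. The heart of his theorem is a number $\beta=\beta(n,k,\eps)>0$ for which $(X,B+\beta f^*f_*B)$ is $\eps/2$-lc. It leads to a comparison between $A(v,X,B)$ and $A(v,Y,0)$. His proof projects from a point, and each projection squares the degree and the discrepancy parameter. The resulting estimate \cite[Theorem~B]{Jiao} is
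\[
 A(E,Y,0)\le C(n)\,k^{3(n-1)2^{n-2}}\eps^{-3(2^{n-1}-1)}.
\]
Bie, Du and Yu \cite{BDY} refined the method. They obtained a comparison of order $\eps^{2^n-1}$, and an estimate of order $\eps^{2^{n-1}}$ for the closed fiber of $\Pj^{n-1}$ over a discrete valuation ring. They also showed that exponential exponents cannot be avoided for anticanonical thresholds on varieties of Fano type. For minimal modifications, the correct exponent turns out to be $n$.

\begin{alphthm}[Discrepancy bounds over projective space]\label{thm:A}
Let $f\colon X\to Y=\Pj^n$ be a projective birational morphism from a normal variety, let $B\ge0$ be an $\R$-divisor, and put $\Delta=f_*B$. Assume that
\begin{enumerate}
\item $(X,B)$ is $\eps$-lc;
\item $K_X+B$ is nef over $Y$;
\item $\deg\Delta\le k$.
\end{enumerate}
Then $(X,B+\beta f^*\Delta)$ is $\eps/2$-lc for
\[
 \beta=\frac1{2C_n}\Bigl(\frac\eps k\Bigr)^n,
\]
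and $A(v,X,B)\ge\beta A(v,Y,0)$ for every divisorial valuation $v$. In particular, every prime divisor $E$ on $X$ satisfies
\[
 A(E,Y,0)\le2C_n(k/\eps)^n.
\]
\end{alphthm}

This is a case of the next theorem. There the morphism need only be generically finite, and its target may have arbitrary singularities.

\begin{alphthm}[Thresholds over an arbitrary target]\label{thm:B}
Let $(X,B)$ be a projective $\eps$-lc pair of dimension $n$, and let $H$ be a big and base point free Cartier divisor on $X$. Assume that
\begin{enumerate}
\item $(K_X+B)\cdot\Gamma\ge0$ for every curve $\Gamma$ with $H\cdot\Gamma=0$;
\item $kH-(K_X+B)$ is pseudo-effective.
\end{enumerate}
Then every effective $\R$-divisor $D\sim_\R H$ and every divisorial valuation $v$ satisfy
\begin{equation}\label{eq:main}
 v(D)\le C_n\,\frac{k^{n-1}H^n}{\eps^n}\,A(v,X,B).
\end{equation}
Equivalently, $\lct(X,B;D)\ge\eps^n/(C_nk^{n-1}H^n)$.
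\end{alphthm}

For very ample $H$, condition (1) is empty, and Theorem~\ref{thm:B} is an explicit form of Birkar's theorem on thresholds of linear systems \cite[Theorem~1.8]{BAB}. Because \eqref{eq:main} is linear in $H^n$, it also applies to fibrations.

\begin{cor}[Multiplicities of fibers]\label{cor:fibers}
Let $(X,B)$ be an $\eps$-lc pair of dimension $n$, let $X\to Z$ be a projective morphism onto a smooth curve, and let $F$ be the pullback of a point of $Z$. Let $H$ be a Cartier divisor which is big and base point free over $Z$, with $H^{n-1}\cdot F\le r$. Assume that $K_X+B$ is nonnegative on the curves in fibers which have $H$-degree zero, and that $kH-(K_X+B)$ is pseudo-effective over $Z$. Then every divisorial valuation $v$ satisfies
\[
 v(F)\le nC_n\,\frac{(2k)^{n-1}r}{\eps^n}\,A(v,X,B).
\]
\end{cor}

Birkar \cite[Theorem~1.10]{Fib} bounds such multiplicities along lc places of an auxiliary pair of bounded degree and bounded denominators. According to \cite[Section~1]{Jiao}, he expected this pair to be unnecessary. Corollary~\ref{cor:fibers} confirms this; see Remark~\ref{rem:birkar}. The boundedness assertion of \cite{Jiao} extends as follows.

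\begin{cor}[Boundedness over varying targets]\label{cor:bounded}
Fix $n,r,\eps$. Consider birational morphisms $f\colon X\to Y$ of normal projective $n$-folds and $\eps$-lc pairs $(X,B)$ with $K_X+B$ nef over $Y$. Suppose that $Y$ has a very ample divisor $H_Y$ such that $H_Y^n\le r$ and $H_Y-f_*B$ is $\R$-Cartier and nef. Then the varieties $X$, the reduced $f$-exceptional divisors, and the graphs of $f$ form bounded families. This applies, in particular, when $Y$ is smooth and $Y$ and $f_*B$ have bounded degree.
\end{cor}

We do not know whether the $\R$-Cartier hypothesis can be dropped from this corollary. The three numerical estimates are optimal up to a factor depending only on $n$.

\begin{alphthm}[Optimality]\label{thm:C}
Put $c_n=(32n)^{-n}$, and let $k\ge2n$, $r\ge1$ and $\eps\le1/(2n+4)$. There are examples, each with a prime divisor $E$ on $X$, and hence with $A(E,X,B)\le1$, which satisfy the hypotheses of
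\begin{enumerate}
\item Theorem~\ref{thm:A}, with both $A(E,Y,0)$ and $\ord_E\Delta$ at least $c_n(k/\eps)^n$;
\item Theorem~\ref{thm:B}, with $H^n\le r$ and $\ord_ED\ge c_nk^{n-1}r\eps^{-n}$;
\item Corollary~\ref{cor:fibers}, with $\ord_EF\ge c_nk^{n-1}r\eps^{-n}$.
\end{enumerate}
\end{alphthm}

The model for our proof is the toric case, where thresholds are controlled by the geometry of numbers \cite{AB,Ambro}. If a threshold is very small, Minkowski's theorem gives a lattice point close to the ray which computes it, and this point has log discrepancy less than $\eps$. Diophantine approximation of a fixed quasi-monomial valuation is also familiar, for example from \cite{LX}. In general, however, it takes place in a cone of valuations on a log resolution, and the size of this cone is not controlled.

We overcome this in two steps. First, a valuation $v$ computing the threshold is monomial in rational functions $z_1,\dots,z_n$ of degree $O(n^2k)$. To find them, we degenerate $X$ along $v$. Semipositivity for stable families yields a nef divisor of bounded generic degree whose Seshadri constant on the relevant component of the special fiber is at least one, and we lift sections from this component. Second, we expand all functions in series in $z_1,\dots,z_n$. An Euler vector field of bounded degree shows that any integral weight close to a multiple of $v$ is bounded below on these series. That weight therefore defines a divisorial valuation, and Minkowski's theorem can be applied to a Newton--Okounkov body. There is no induction on the dimension.

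Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:semipos} and~\ref{sec:coords} carry out the first step, and Section~\ref{sec:round} the second. Theorems~\ref{thm:A} and~\ref{thm:B} and the corollaries are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:C} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Our terminology is that of \cite{KM,Laz}. The boundary of a pair is effective, and SNC means simple normal crossings. We often use the same letter for an $\R$-Cartier divisor and its pullbacks.

\subsection{Valuations and differential forms}

Let $\cK$ be a function field over $\C$. A \textit{divisorial valuation} is a positive multiple of $\ord_E$, for a prime divisor $E$ on a normal model of $\cK$. Valuations are never renormalized when they are restricted or extended. The restriction of a divisorial valuation to a subfield is divisorial or trivial, and its extensions to a finite extension field are divisorial.

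A \textit{$\Q$-function} is an element of $\cK^\times\otimes\Q$. A \textit{$\Q$-form} is the product of a $\Q$-function and a nonzero rational differential form of top degree. For a $\Q$-form $\sigma$ put
\[
 A_\sigma(c\ord_E)=c(1+\ord_E\sigma),
\]
and let $A_\sigma$ vanish at the trivial valuation. Then $A_{h\sigma}(v)=A_\sigma(v)+v(h)$. By the Hurwitz formula, $A_\sigma(v)$ is unchanged when $\sigma$ and $v$ are extended to a finite extension of $\cK$. If $(X,B)$ is a pair with function field $\cK$, the definition of log discrepancy gives
\begin{equation}\label{eq:forms}
 A_\sigma(v)=A(v,X,B)+v(\dv\sigma+B).
\end{equation}

\begin{defn}[Monomial coordinates]
A transcendence basis $z=(z_1,\dots,z_j)$ of $\cK$ over $\C$ is a system of \textit{monomial coordinates} for a valuation $v$ if
\[
 v\Bigl(\sum_\alpha c_\alpha z^\alpha\Bigr)=\min_{c_\alpha\ne0}v(z^\alpha)
\]
for every polynomial with complex coefficients. We write $\Omega_z=\bigwedge_i dz_i/z_i$.
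\end{defn}

\begin{lem}\label{lem:monomial}
If a $\Z$-valued valuation $v$ has monomial coordinates $z$, then it is divisorial or trivial, and $A_\sigma(v)=v(\sigma/\Omega_z)$ for every $\Q$-form $\sigma$.
\end{lem}
\begin{proof}
On $\C(z)$, the valuation is trivial or a multiple of the order along a toric divisor, where $\Omega_z$ has a simple pole. Since $\cK/\C(z)$ is finite, $v$ is divisorial or trivial and $A_{\Omega_z}(v)=0$.
\end{proof}

\subsection{Divisors and degrees}

For $\Q$-divisors on a normal projective variety $X$, write $D\preceq D'$ if $D'-D$ is $\Q$-linearly equivalent to an effective divisor. Given an effective Cartier divisor $H$, put $R_e=H^0(X,eH)\subset K(X)$. We write $\deg h\le e$ for a $\Q$-function $h$ if
\[
 \dv h+D\ge0\quad\text{for some effective $\Q$-divisor }D\preceq eH.
\]
Equivalently, $h^q$ is a quotient of two elements of $R_{qe}$ for some positive integer $q$. In particular, $\deg h\le e$ implies $\deg h^{-1}\le e$.

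\begin{lem}\label{lem:cone}
Let $(X,B)$ be a projective klt pair of dimension $n$, and let $H$ be a big and base point free Cartier divisor satisfying condition (1) of Theorem~\ref{thm:B}. Then $K_X+B+2nH$ is nef. If $B$ is a $\Q$-divisor, then $K_X+B+(2n+1)H$ is semiample.
\end{lem}
\begin{proof}
A $(K_X+B)$-negative extremal ray is spanned by a curve $\Gamma$ with $(K_X+B)\cdot\Gamma\ge-2n$, and $H\cdot\Gamma\ge1$ by hypothesis. The second assertion follows from the base point free theorem.
\end{proof}

\subsection{Stable families}

We use the following known results. For the existence and for (1) and (2), see \cite[Chapter~4, especially Corollary~4.55 and Theorem~4.59]{Kol}. Assertion (3) follows from \cite[Theorem~1.11]{Fuj} by restriction to curves; see also \cite{PX}.

\begin{thm}\label{thm:stable}
Let $(F,B_F)$ be a geometrically integral projective lc pair over a function field $\cK'$ over $\C$, with $B_F$ a $\Q$-divisor and $K_F+B_F$ ample. After a finite extension of $\cK'$, it is the generic fiber of a stable family $\pi\colon(X',B')\to Z$ over a smooth projective variety. Any such family has the following properties.
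\begin{enumerate}
\item The morphism $\pi$ is flat and projective with reduced fibers, $X'$ is normal, and $B'$ has no vertical component. The pair $(X',B'+\pi^*T)$ is lc for every smooth divisor $T\subset Z$.
\item Its pullback to a higher smooth model of $Z$ is stable, and the $\Q$-Cartier divisor $K_{X'/Z}+B'$ commutes with this base change.
\item The divisor $K_{X'/Z}+B'$ is nef.
\end{enumerate}
\end{thm}

\section{Projection and semipositivity}\label{sec:semipos}

We compare the log discrepancies on the linear projections of $X$ with nef divisors of bounded degree on a model of $X$ itself.

\begin{setup}\label{setup:lc}
Let $(X,B)$ be a projective lc pair of dimension $n$, with $B$ a $\Q$-divisor and $K_X+B$ semiample. Let $v=\ord_E$ satisfy $A(v,X,B)=0$, and put $\cK=K(X)$. Choose a $\Q$-form $\sigma$ such that $M_0=\dv\sigma+B$ is effective and $v(M_0)=0$. By \eqref{eq:forms},
\[
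 A_\sigma\ge0\qquad\text{and}\qquad A_\sigma(v)=0.
\]
Let $x_0,\dots,x_n$ be general sections of a big and globally generated line bundle. They define a generically finite morphism $X\to\Pj^n$. Put $H=(x_0=0)$ and
\[
 y_i=x_i/x_0,\qquad\cK_j=\C(y_1,\dots,y_j),\qquad\omega_j=dy_1\wedge\dots\wedge dy_j,\qquad A_j(w)=A_{\omega_j}(w|_{\cK_j}).
\]
\end{setup}

\begin{prop}[Nef divisors attached to the projections]\label{prop:nef}
In Setup~\ref{setup:lc}, for $1\le j\le n$ there is a nef $\Q$-Cartier divisor $M_j$ on a projective birational model $W\to X$ such that $M_j\le M_0+(j+1)H$ and
\begin{equation}\label{eq:sandwich}
 0\le w(M_j)+A_j(w)\le A_\sigma(w)
\end{equation}
for every divisorial valuation $w$. In particular, $v(M_j)=-A_j(v)$.
\end{prop}
\begin{proof}
For $j=n$, the divisor $M_n=\dv(\sigma/\omega_n)$ satisfies \eqref{eq:sandwich}. In Steps 1 and 2 we assume $j<n$.

\step{Step 1: the generic fiber.}
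Write $c_i$ for $y_i$ regarded as a scalar in $\cK_j$. Let $X_\eta\subset X\otimes\cK_j$ be defined by $x_i=c_ix_0$ for $1\le i\le j$. Then $X_\eta\setminus H$ is the generic fiber of $(y_1,\dots,y_j)\colon X\setminus H\to\Af^j$. By Bertini's theorem, $X_\eta$ is normal and geometrically integral, and $(X_\eta,B_\eta)$ is lc, where $B_\eta=B|_{X_\eta}$. The relative form $\sigma/\omega_j$ is the residue of $\sigma/\prod_{i\le j}(y_i-c_i)$. Hence
\[
 \dv(\sigma/\omega_j)+B_\eta=(M_0+jH)|_{X_\eta}\ge0.
\]
So $K_{X_\eta}+B_\eta$ is semiample and big. It defines a crepant birational morphism to a pair $(F,B_F)$ as in Theorem~\ref{thm:stable}.

\step{Step 2: the nef divisor.}
Take the stable family $\pi\colon(X',B')\to Z$ given by that theorem, and put
\[
 M'=\dv\sigma+B'-\pi^*\dv\omega_j.
\]
This divisor represents $K_{X'/Z}+B'$, so it is nef. Its horizontal part is effective by Step~1. We check \eqref{eq:sandwich} for $M'$ and a divisorial valuation $w$ of $K(X')$.

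If $w$ is trivial on $K(Z)$, then $A_j(w)=0$, and \eqref{eq:forms} gives
\begin{equation}\label{eq:horizontal}
 0\le w(M')=A_\sigma(w)-A(w|_\cK,X_\eta,B_\eta)\le A_\sigma(w).
\end{equation}
Otherwise, by Theorem~\ref{thm:stable}(2), we may assume that $w|_{K(Z)}$ is a multiple of $\ord_T$ for a smooth prime divisor $T\subset Z$. Over the generic point of $T$ we have
\[
 G:=\dv\sigma+B'+\pi^*T=M'+A_{\omega_j}(\ord_T)\,\pi^*T.
\]
Since $\pi^*T$ is reduced, each of its components $T'$ has coefficient $A_\sigma(\ord_{T'})\ge0$ in $G$. Thus $G$ is effective over the generic point of $T$. By \eqref{eq:forms} and Theorem~\ref{thm:stable}(1),
\[
 0\le w(G)=A_\sigma(w)-A(w,X',B'+\pi^*T)\le A_\sigma(w).
\]
As $w(G)=w(M')+A_j(w)$, this is \eqref{eq:sandwich}.

Take an equivariant normal projective model of the Galois closure of $K(X')/\cK$ which dominates $X'$ and $X$. The average of the conjugates of $M'$ descends to a nef $\Q$-Cartier divisor $M_j$ on the quotient $W$. For a valuation $w$ of $\cK$, the number $w(M_j)$ is an average of the values of $M'$ at extensions of $w$. Therefore $M_j$ satisfies \eqref{eq:sandwich} and \eqref{eq:horizontal}.

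\step{Step 3: the degree bound.}
Now let $j\le n$. By the negativity lemma, it suffices to compare the coefficients of $M_j$ and $M_0+(j+1)H$ along each prime divisor $T$ on $X$. Put $w=\ord_T$.

If $w$ is trivial on $\cK_j$, then $j<n$. Also $T\not\subset H$, because $y_1$ has a pole along every component of $H$. Thus \eqref{eq:horizontal} gives $w(M_j)=A_\sigma(w)-A(w,X,B)=w(M_0)$.

Otherwise $u=w|_{\cK_j}$ is divisorial and $\Z$-valued. If $H_\infty\subset\Pj^j$ is the hyperplane at infinity, then
\[
 A_j(w)=A(u,\Pj^j,0)-(j+1)u(H_\infty)\ge1-(j+1)w(H).
\]
Since $A_\sigma(w)\le1+w(M_0)$, the upper bound in \eqref{eq:sandwich} completes the proof.
\end{proof}

\section{Monomial coordinates of bounded degree}\label{sec:coords}

The next statement is uniform: its constant depends neither on $H^n$ nor on the coefficients of $B$. We regard $H^0(X,K_X+mH)$ as a space of rational $n$-forms.

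\begin{prop}[Coordinates at an lc place]\label{prop:coords}
In Setup~\ref{setup:lc}, assume that $K_X+B\preceq\ell H$ for a positive integer $\ell$, and put $m=(n+2)(\ell+n+1)$. Then there are $\theta_0,\dots,\theta_n\in H^0(X,K_X+mH)$ such that $\theta_1/\theta_0,\dots,\theta_n/\theta_0$ are monomial coordinates for $v$.
\end{prop}
\begin{proof}
Extend $v$ to $\cK(t)$ by $\tilde v(\sum g_it^i)=\min_i(v(g_i)+i)$. This is the order along the exceptional divisor of the blowup of $E\times\{0\}$, so its residue field has transcendence degree $n$. For $g\in\cK^\times$, let $\bar g$ be the residue of $gt^{-v(g)}$. If $\tilde v(\sum g_it^i)=b$, then
\begin{equation}\label{eq:residue}
 t^{-b}\sum g_it^i\quad\text{has residue}\quad\sum_{v(g_i)+i=b}\bar g_i.
\end{equation}
If $\bar z_1,\dots,\bar z_j$ are algebraically independent, then the terms of least value in a polynomial in $z_1,\dots,z_j$ cannot cancel. It is therefore enough to find forms $\theta_i$ for which the residues $\overline{\theta_i/\theta_0}$ are algebraically independent.

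\step{Step 1: key polynomials.}
Let $\kappa_j$ be the residue field of $\tilde v$ on $\cK_j(t)$, so that $\kappa_0=\C$. Each extension $\kappa_j/\kappa_{j-1}$ has transcendence degree at most one. These degrees add up to $n$, so they all equal one. By \eqref{eq:residue}, the field $\kappa_j$ is generated by the $\bar g$ with $0\ne g\in\cK_{j-1}[y_j]$. As in MacLane's construction \cite{Mac}, choose $\phi_j\in\cK_{j-1}[y_j]$ of least degree such that $\bar\phi_j$ is transcendental over $\kappa_{j-1}$. Put $\phi_j'=\partial\phi_j/\partial y_j\ne0$. By minimality,
\begin{equation}\label{eq:key}
 \overline{\phi_j'}\text{ is algebraic over }\C(\bar\phi_1,\dots,\bar\phi_{j-1}).
\end{equation}
Since $\phi_i\in\cK_i$, we have $\omega_j=\prod_{i\le j}(\phi_i/\phi_i')\cdot\bigwedge_{i\le j}d\phi_i/\phi_i$. Lemma~\ref{lem:monomial} gives
\begin{equation}\label{eq:Aj}
 A_j(w)=\sum_{i\le j}w(\phi_i/\phi_i')
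\end{equation}
for every $\Z$-valued $w$ whose restriction to $\cK_j$ has monomial coordinates $\phi_1,\dots,\phi_j$. This includes $w=v$. No bound on the degrees of the $\phi_j$ will be needed.

\step{Step 2: a nef divisor on a degeneration.}
Take the divisors $M_j$ of Proposition~\ref{prop:nef} on a common model $W$. Since $M_0\preceq\ell H$, there is a $\Q$-function $h$ on $X$ with
\begin{equation}\label{eq:h}
 (n+2)\bigl(M_0+(n+1)H\bigr)+\dv h\le mH.
\end{equation}
On $W\times\Af^1$, put $N_0=0$ and $N_j=M_j+A_j(v)\dv t$. Fix $q>0$ such that all $qN_j$ are Cartier. Choose a projective birational morphism $\cX\to W\times\Af^1$, with $\cX$ smooth, such that:
\begin{itemize}
\item $\tilde v=\ord_S$ for a prime divisor $S\subset\cX$;
\item each $\psi_j=\phi_jt^{-v(\phi_j)}$ defines a morphism $\cX\to\Pj^1$;
\item the fractional ideal $\sum_{j=0}^n\cO_\cX(qN_j)$ is invertible, say equal to $\cO_\cX(qL)$;
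\item $S$, the $N_j$, and the divisors of $t$, $h$, $\phi_j$ and $\phi_j'$ are supported on one SNC divisor.
\end{itemize}
Then $L\ge N_j$ for all $j$, and near each point $L$ equals some $N_j$. For a complete curve $\Gamma\subset\cX$, choose $j$ with $L=N_j$ at the generic point of $\Gamma$. This gives $L\cdot\Gamma\ge N_j\cdot\Gamma\ge0$, so $L$ is nef over $\Af^1$. Each $N_j$ has coefficient zero along $S$, because $v(M_j)=-A_j(v)$. Hence $L|_S$ is an effective nef $\Q$-divisor on the smooth projective $n$-fold $S$. The functions $\bar\phi_j=\psi_j|_S$ define a generically finite morphism $S\to(\Pj^1)^n$.

\step{Step 3: comparison with polar divisors.}
Let $T\subset S$ be a prime divisor which dominates $(\Pj^1)^{j-1}$ under $(\bar\phi_1,\dots,\bar\phi_{j-1})$. We claim that
\begin{equation}\label{eq:polar}
 \ord_T(L|_S)\ge\max\{0,-\ord_T\bar\phi_j\}.
\end{equation}
We may assume $\ord_T\bar\phi_j<0$. Then $T$ is a component of $S\cap S'$ for another component $S'$ of the SNC divisor. Let $s,s'$ be equations of $S,S'$ at the generic point of $T$, and let $w$ be the valuation of the blowup of $T$. If $g$ is one of the $\phi_i$ or $\phi_i'$, then $gt^{-v(g)}$ is a unit times a power of $s'$. Thus
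\begin{equation}\label{eq:wg}
 w(g)=v(g)w(t)+\ord_T\bar g.
\end{equation}

Consider initial forms in the graded ring $\C(T)[s^{\pm1},s'^{\pm1}]$. Those of $\psi_1,\dots,\psi_{j-1}$ are algebraically independent elements of $\C(T)$. Up to factors in $\C(T)^\times$, that of $\psi_j$ is a nonzero power of $s'$, and that of $t$ is $s$ times a power of $s'$. These $j+1$ initial forms are algebraically independent, and hence so are those of $\phi_1,\dots,\phi_j$. Therefore \eqref{eq:Aj} applies to $w$.

The valuation $\ord_T$ vanishes on all nonzero elements algebraic over $\C(\bar\phi_1,\dots,\bar\phi_{j-1})$. So \eqref{eq:key}, \eqref{eq:Aj} and \eqref{eq:wg} give $A_j(w)=A_j(v)w(t)+\ord_T\bar\phi_j$. The lower bound in \eqref{eq:sandwich}, applied to $w|_\cK$, now yields
\[
 \ord_T(L|_S)=w(L)\ge w(N_j)\ge-A_j(w)+A_j(v)w(t)=-\ord_T\bar\phi_j.
\]

\step{Step 4: the Seshadri constant.}
Let $x\in S$ be a general point and $\Gamma\subset S$ a curve through $x$. Let $j$ be the first index for which $\bar\phi_j$ is nonconstant on $\Gamma$. By \eqref{eq:polar}, the components of $L|_S-\bar\phi_j^*(\infty)$ with negative coefficient do not dominate $(\Pj^1)^{j-1}$. The curve $\Gamma$ lies in a general fiber over $(\Pj^1)^{j-1}$, so it misses these components. It is not contained in any other component, because $x$ is general. Consequently
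\[
 L\cdot\Gamma\ge\bar\phi_j^*(\infty)\cdot\Gamma\ge\mult_x\Gamma,
\]
where the second inequality is obtained by moving the fiber of $\bar\phi_j$ through $x$. If $E_x$ is the exceptional divisor of the blowup of $S$ at $x$, it follows that $L|_S-E_x$ is nef. Thus $(L|_S)^n\ge1$. So $L|_S$ is big, and $L$ is big over $\Af^1$.

\step{Step 5: lifting sections.}
Put $L'=(n+2)L+\dv(ht^{-v(h)})$. This divisor has SNC support together with $S$, and has coefficient zero along $S$. On the blowup of $S$ at $x$, the divisor $L'|_S-(n+1)E_x$ is nef and big. By Kawamata--Viehweg vanishing, the sections of $K_S+\lceil L'|_S\rceil$ generate $1$-jets at $x$. Their ratios therefore generate a field of transcendence degree $n$. Relative Kawamata--Viehweg vanishing over the affine base $\Af^1$ gives $H^1(\cX,K_\cX+\lceil L'\rceil)=0$. So all these sections lift to sections of $K_\cX+S+\lceil L'\rceil$.

Over $t\ne0$ we have $L\le M_0+(n+1)H$ by Proposition~\ref{prop:nef}, and hence $\lceil L'\rceil\le mH$ by \eqref{eq:h}. Each lift is thus a finite sum
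\[
 \sum_i t^i\,\vartheta_i\wedge dt,\qquad\vartheta_i\in H^0(X,K_X+mH).
\]
Fix a nonzero $\theta_0\in H^0(X,K_X+mH)$. By \eqref{eq:residue}, the restriction to $S$ of a ratio of two lifts lies in the field generated by the residues $\overline{\theta/\theta_0}$, for $0\ne\theta\in H^0(X,K_X+mH)$. Hence $n$ of these residues are algebraically independent.
\end{proof}

\section{Rounding valuations}\label{sec:round}

We show that a valuation with coordinates of bounded degree can be approximated by integral valuations as efficiently as a toric one.

\begin{setup}\label{setup:round}
Let $X$ be a normal projective $n$-fold with function field $\cK$, and let $H$ be an effective, big and base point free Cartier divisor. Let $v$ be a divisorial valuation with monomial coordinates $z_1,\dots,z_n$. Assume that there are an integer $c$ and an effective integral divisor $P$ such that $2P+H\preceq cH$, and such that the vector fields $z_i\,\partial/\partial z_i$ have poles bounded by $P$ on the smooth locus of $X$.
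\end{setup}

Define a linear form on $\R^n$ by $a(\alpha)=\sum\alpha_iv(z_i)$. Order $\Q^n$ first by the value of $a$ and then lexicographically. Let $\mathbb H$ be the field of Hahn series $\sum_{\alpha\in\Q^n}c_\alpha z^\alpha$, with complex coefficients and well-ordered support. It is algebraically closed. Write $\nu(g)$ for the least exponent of a nonzero series $g$. The valuation $a\circ\nu$ agrees with $v$ on $\C(z)$. All extensions of a valuation to an algebraic closure are conjugate, so there is an embedding $\cK\subset\mathbb H$ over $\C(z)$ for which
\[
 v=a\circ\nu\quad\text{on }\cK.
\]

The group $\Lambda=\nu(\cK^\times)$ is a lattice containing $\Z^n$. Let $\Pi\subset\R^n$ be the closed convex hull of the points $\nu(g)/e$, for $e\ge1$ and $0\ne g\in R_e$. This is the Newton--Okounkov body of $H$. It is compact and contains $0$, and its volume with respect to $\Lambda$ is $H^n/n!$; see \cite{KK,LM}. For a linear form $u$ put $\|u\|=\max_\Pi u-\min_\Pi u$. Then
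\begin{equation}\label{eq:width}
 |u(\nu(h))|\le e\|u\|\qquad\text{whenever }\deg h\le e.
\end{equation}

\begin{prop}[Nearby integral weights define valuations]\label{prop:round}
In Setup~\ref{setup:round}, suppose that $\lambda\ge0$ and $0\ne\mu\in\Hom(\Lambda,\Z)$ satisfy
\[
 \|\lambda a-\mu\|\le\delta\le\frac1{6c}.
\]
Then there is a nontrivial $\Z$-valued valuation $w$ of $\cK$, with monomial coordinates $z$, such that
\[
 |w(h)-\lambda v(h)|\le3\delta e\qquad\text{whenever }\deg h\le e.
\]
\end{prop}
\begin{proof}
Extend $\mu$ linearly to $\Q^n$. Let $\xi$ be the derivation of $\mathbb H$ which multiplies each term $c_\alpha z^\alpha$ by $\mu(\alpha)$. On $\cK$ it is a linear combination of the $z_i\,\partial/\partial z_i$.

Fix $0\ne g\in R_e$. Put $g_0=g$ and, as long as $g_i\ne0$,
\[
 j_i=\mu(\nu(g_i))\in\Z,\qquad g_{i+1}=\xi g_i-j_ig_i\in\cK.
\]
The support of $g_{i+1}$ is obtained from that of $g_i$ by deleting all exponents $\alpha$ with $\mu(\alpha)=j_i$. So the integers $j_i$ are distinct, and the numbers $s_i=\lambda v(g_i)$ are nondecreasing.

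Along a prime divisor $T$, the derivation $\xi$ lowers orders by at most $1+\ord_TP$. It creates no poles outside $\Supp P$. By induction, $\dv g_i+eH+i(2P+H)\ge0$. Thus $\deg g_i\le e+ci$, and \eqref{eq:width} gives
\[
 |s_i-j_i|\le\delta_i:=\delta(e+ci).
\]
The $i+1$ distinct integers $j_0,\dots,j_i$ all lie in $[s_0-\delta_i,s_i+\delta_i]$. Hence
\begin{equation}\label{eq:growth}
 s_i-s_0\ge i-2\delta_i.
\end{equation}
So $j_i-s_0$ is at least $-\delta_i$, and also at least $i-3\delta_i$. Averaging these bounds with weights $3/4$ and $1/4$, and using $\delta c\le1/6$, we get
\[
 j_i-s_0\ge\tfrac14i-\tfrac32\delta_i\ge-\tfrac32\delta e.
\]

If the sequence $(g_i)$ is infinite, then $s_i\to\infty$ by \eqref{eq:growth}. An exponent $\alpha$ of $g_i$ satisfies $\lambda a(\alpha)\ge s_i$, so in all cases every exponent of $g$ is eventually deleted. The values of $\mu$ on the support of $g$ are therefore exactly the $j_i$. Their minimum $w(g)$ is at most $j_0$, and we obtain
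\begin{equation}\label{eq:rounded}
 -\tfrac32\delta e\le w(g)-\lambda v(g)\le\delta e.
\end{equation}

The series on whose support $\mu$ is integral and bounded below form a subring of $\mathbb H$. The minimum of $\mu$ on the support is a valuation $w$ on this ring, because the parts of least weight multiply in the field $\mathbb H$. The ring contains $\C[z]$, and we have just shown that it contains $\bigcup_eR_e$, whose fraction field is $\cK$. So $w$ defines a $\Z$-valued valuation of $\cK$ with monomial coordinates $z$. It is nontrivial since $\mu\ne0$. Finally, apply \eqref{eq:rounded} to a numerator and a denominator of $h^q$ in $R_{qe}$.
\end{proof}

\begin{prop}[Minkowski's theorem for valuations]\label{prop:minkowski}
In Setup~\ref{setup:round}, let $\sigma$ be a $\Q$-form such that $\deg(\sigma/\Omega_z)\le c$ and $A_\sigma(\ord_E)\ge\eps$ for every prime divisor $E$ over $X$. Then every $\Q$-function $h$ with $\deg h\le1$ satisfies
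\[
 |v(h)|\le4n(12nc)^{n-1}H^n\eps^{-n}A_\sigma(v).
\]
\end{prop}
\begin{proof}
Choose $b_1,\dots,b_n\in\Pi$ maximizing $|\det_\Lambda(b_1,\dots,b_n)|$. This determinant is at most $H^n$, since $\Pi$ contains the simplex with vertices $0,b_1,\dots,b_n$. By maximality, $\Pi\subset\sum_i[-b_i,b_i]$. Hence $\|u\|\le2\sum_i|u(b_i)|$ for every linear form $u$. Number the $b_i$ so that $|a(b_n)|$ is largest.

Put $\delta=\eps/(6c)$ and $\eta=\delta/(2n)$. Minkowski's theorem on linear forms gives $0\ne\mu\in\Hom(\Lambda,\Z)$ with
\[
 \Bigl|\mu(b_i)-\frac{a(b_i)}{a(b_n)}\mu(b_n)\Bigr|\le\eta\quad(i<n),\qquad|\mu(b_n)|\le H^n\eta^{1-n}.
\]
After changing the sign of $\mu$, we may assume that $\lambda=\mu(b_n)/a(b_n)$ is nonnegative. Then
\[
 \|\lambda a-\mu\|\le\delta,\qquad\lambda\|a\|\le2nH^n\eta^{1-n}.
\]
Let $w$ be the valuation given by Proposition~\ref{prop:round}. By Lemma~\ref{lem:monomial}, it is a positive integral multiple of some $\ord_E$, and
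\[
 \eps\le A_\sigma(w)=w(\sigma/\Omega_z)\le\lambda v(\sigma/\Omega_z)+3\delta c=\lambda A_\sigma(v)+\eps/2.
\]
Thus $\lambda>0$ and $1/\lambda\le2A_\sigma(v)/\eps$. By \eqref{eq:width}, $|v(h)|\le\|a\|\le4nH^n\eta^{1-n}A_\sigma(v)/\eps$, which is the assertion.
\end{proof}

\section{Thresholds, multiplicities, and boundedness}\label{sec:proofs}

We combine Propositions~\ref{prop:coords} and~\ref{prop:minkowski} at a valuation computing the threshold.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The divisor $D$ is a convex combination of effective $\Q$-divisors $\Q$-linearly equivalent to $H$, so we may assume $D\sim_\Q H$. By \cite{BCHM}, we may replace $X$ by a small $\Q$-factorialization. The lc boundaries supported on $\Supp B$ which satisfy condition (1) form a rational polytope \cite[Proposition~3.2]{LMM}. Rational points $B'$ of this polytope close to $B$ are $\eps'$-lc, for any given $\eps'<\eps$, and make $(k+1)H-(K_X+B')$ big. Inequality \eqref{eq:main} passes to the limit as $B'\to B$ and $\eps'\to\eps$. It is thus enough to prove it when $B$ is a $\Q$-divisor, $\eps<1$, and condition (2) is replaced by
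\[
 K_X+B\preceq(k+1)H.
\]

Let $\tau=\lct(X,B;D)$, and choose $v=\ord_E$ with $A(v,X,B)=\tau v(D)$. It suffices to prove \eqref{eq:main} for this $v$, and we may assume $\tau\le1$. Take a general effective $\Q$-divisor $G\sim_\Q(2n+1)H$ with small coefficients. Then $(X,B+G)$ is $\eps$-lc, $(X,B+G+\tau D)$ is lc, and $v(G)=0$. Both log canonical divisors are semiample by Lemma~\ref{lem:cone}. We take $H$ general in its linear system, so that $v(H)=0$.

Apply Proposition~\ref{prop:coords} to $(X,B+G+\tau D)$ with $\ell=k+2n+3$. It gives monomial coordinates $z_i=\theta_i/\theta_0$ for $v$, with
\[
 \theta_i\in H^0(X,K_X+mH),\qquad m=(n+2)(k+3n+4)\le11n^2k.
\]
Put
\[
 \Sigma=\sum_{i=0}^n(\dv\theta_i+mH),\qquad P=\dv\Omega_z+\Sigma.
\]
Every wedge product of the forms $dz_i/z_i$ has at most simple poles, and these lie on $\Supp\Sigma$. So $P$ is effective. The identity
\[
 z_i\frac{\partial g}{\partial z_i}\,\Omega_z=\pm\,dg\wedge\bigwedge_{l\ne i}\frac{dz_l}{z_l}
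\]
shows that the poles of $z_i\,\partial/\partial z_i$ are bounded by $P$. Since $K_X\preceq(k+1)H$ and $n\ge2$, we have
\[
 \Sigma\preceq(n+1)(m+k+1)H\preceq\tfrac{69}4n^3kH,\qquad P\sim K_X+\Sigma\preceq\tfrac{35}2n^3kH.
\]
We are therefore in Setup~\ref{setup:round} with $c=36n^3k$.

Choose a $\Q$-form $\sigma$ such that $M=\dv\sigma+B+G$ is effective and $v(M)=0$. By \eqref{eq:forms}, $A_\sigma$ is at least $\eps$ at every prime divisor over $X$, and $A_\sigma(v)=A(v,X,B)$. Moreover
\[
 \dv(\Omega_z/\sigma)+M+\Sigma=P+B+G\ge0,\qquad M+\Sigma\preceq cH.
\]
Hence $\deg(\sigma/\Omega_z)\le c$. Write $D=H+\dv h$, so that $\deg h\le1$ and $v(h)=v(D)$. Proposition~\ref{prop:minkowski} gives
\[
 v(D)\le4n(432n^4k)^{n-1}H^n\eps^{-n}A(v,X,B),
\]
and $4n(432n^4)^{n-1}\le C_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The negativity lemma gives $K_X+B\le f^*(K_Y+\Delta)$. Consequently
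\begin{equation}\label{eq:negativity}
 A(v,Y,0)\le A(v,X,B)+v(\Delta),
\end{equation}
and Theorem~\ref{thm:B} applies to the pullback $H$ of a hyperplane. As $H^n=1$ and $\deg\Delta\le k$, it gives $\beta v(\Delta)\le\frac12A(v,X,B)$. So $(X,B+\beta f^*\Delta)$ is $\eps/2$-lc. By \eqref{eq:negativity},
\[
 \beta A(v,Y,0)\le(\beta+\tfrac12)A(v,X,B)\le A(v,X,B).
\]
Finally, a prime divisor $E$ on $X$ has $A(E,X,B)\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fibers}]
After shrinking $Z$ around the given point, $n$ general sections of $H$ have no common zero. They define a generically finite morphism $X\to\Pj^{n-1}\times Z$ of degree at most $r$. Let $\bar Z$ be the smooth completion of $Z$, and let $\bar Y$ be the normalization of $\Pj^{n-1}\times\bar Z$ in $K(X)$.

Take a log resolution $V\to X$, and let $\Gamma$ be the positive part of the crepant boundary on $V$. Extend $(V,\Gamma)$ to a projective log smooth pair $(\bar V,\bar\Gamma)$ over $\bar Y$, where $\bar\Gamma$ is the closure of $\Gamma$. By \cite{BCHM}, it has a log minimal model $(\bar X,\bar B)$ over $\bar Y$, which is $\eps$-lc. Above $Z$, both $(X,B)$ and $(\bar X,\bar B)$ are weak log canonical models of $(V,\Gamma)$ over $\bar Y$. So they are crepant there.

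Let $\bar H$ and $\bar F$ be the pullbacks to $\bar X$ of a hyperplane of $\Pj^{n-1}$ and of the given point of $\bar Z$. Then $2k\bar H-(K_{\bar X}+\bar B)$ is big over $\bar Z$. For $m\gg0$, the effective divisor $H_m=\bar H+m\bar F$ is big and base point free, $2kH_m-(K_{\bar X}+\bar B)$ is big, and $H_m^n\le nmr$. The curves of $H_m$-degree zero are those contracted over $\bar Y$. Theorem~\ref{thm:B} gives
\[
 m\,v(F)\le v(H_m)\le C_n(2k)^{n-1}nmr\,\eps^{-n}A(v,X,B).
\]
Now divide by $m$.
\end{proof}

\begin{rem}\label{rem:birkar}
In \cite[Theorem~1.10]{Fib}, the pair is nef over a birational model $Y\to Z$ with a relatively very ample divisor $H_Y$ of degree at most $r$, and $H_Y$ minus the pushforward of $B$ is pseudo-effective over $Z$. A normal projective variety $V$ of degree at most $r$, with hyperplane class $H$, satisfies $K_V\preceq rH$. This follows from adjunction for a general projection onto a hypersurface. By the negativity lemma, Corollary~\ref{cor:fibers} applies with $k=r+2$. It bounds the multiplicity along every divisor of log discrepancy at most one by $C(n)(r/\eps)^n$.
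\end{rem}

The next proof adapts Jiao's replacement of the boundary by means of a multiplier ideal \cite[Proposition~7.2]{Jiao}. It uses the following theorem of Birkar \cite[Theorem~1.5]{Pol}. Consider projective $\eps$-lc pairs $(X,C)$ of fixed dimension, with $K_X+C$ nef and with the nonzero coefficients of $C$ bounded away from zero. If $N\ge0$ is a nef and big integral divisor and $\vol(K_X+C+N)$ is bounded, then the couples $(X,\Supp(C+N))$ are bounded.

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Put $\Delta=f_*B$ and $H=f^*H_Y$. The polarized varieties $(Y,H_Y)$ are bounded. By resolution in families and noetherian induction, there is an integer $b=b(n,r)$ with the following property. Each $Y$ has a resolution $\rho\colon W\to Y$, with reduced exceptional divisor $\Sigma$, a very ample divisor $H_W$, and an integral divisor
\[
 G\sim b\rho^*H_Y-K_W-(n+1)H_W,\qquad G\ge3\Sigma.
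\]
Then $K_Y\preceq bH_Y$. Also $G\preceq b\rho^*H_Y$, because $K_W+(n+1)H_W$ is globally generated. As $2H_Y-\Delta$ is ample, the negativity lemma shows that $(b+2)H-(K_X+B)$ is pseudo-effective. Theorem~\ref{thm:B} gives an integer $m=m(n,r,\eps)\ge2$ such that
\begin{equation}\label{eq:margin}
 3w(\Delta)+w(G)\le\tfrac m2A(w,X,B)
\end{equation}
for every divisorial valuation $w$.

Let $\mathfrak j$ be the multiplier ideal of $(m+3)\rho^*\Delta$ on $W$. Its definition and subadditivity \cite[Chapter~9]{Laz} give
\begin{equation}\label{eq:multiplier}
 (m+3)w(\Delta)-A(w,W,0)\le w(\mathfrak j)\le(m+3)w(\Delta).
\end{equation}
By Nadel vanishing and Castelnuovo--Mumford regularity, the twist of $\mathfrak j$ by $K_W+(n+1)H_W+(m+3)\rho^*H_Y$ is globally generated. Let $D'$ be the divisor of a general section. Then $D'+G=\rho^*D$ for some $D\in|(m+b+3)H_Y|$. Put
\[
 C=B+f^*(D/m-\Delta).
\]
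The divisor $K_X+C$ is nef over $Y$. On a common log resolution, the moving part of $D'$ has coefficient $1/m\le1/2$. By \eqref{eq:margin} and \eqref{eq:multiplier}, every other component keeps at least half of its log discrepancy. So all log discrepancies of $(X,C)$ are at least $\eps/2$.

At a prime divisor which is not $f$-exceptional, $C$ has the coefficient of $D/m$. Let $E$ be $f$-exceptional, and put $s=\ord_E(\rho^*\Delta+\Sigma)$. The crepant boundary of $(X,B)$ on a common resolution pushes forward to a divisor $B_W\le\rho^*\Delta+\Sigma$ on $W$. Since $K_X+B$ is nef over $Y$, negativity gives $A(E,W,B_W)\le A(E,X,B)\le1$. Hence $A(E,W,0)\le s+1$. Moreover $s\ge1$, because either $E$ is a component of $\Sigma$ or $A(E,W,0)\ge2$. By \eqref{eq:multiplier},
\[
 \operatorname{coeff}_EC\ge\frac{3s-A(E,W,0)}m\ge\frac{2s-1}m\ge\frac1m.
\]
Thus $C$ is effective, contains all exceptional divisors, and has nonzero coefficients at least $1/m$.

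Add to $C$ one half of a general member of $|4nH|$. Then $K_X+C$ is nef by Lemma~\ref{lem:cone}. A bounded multiple of $H$ minus $K_X+C$ is pseudo-effective, so $\vol(K_X+C+H)$ is bounded. Birkar's theorem bounds $(X,\Supp(C+N))$ for a general $N\in|H|$. In particular, $X$ has a very ample divisor $H_X$ with $H_X^n$ and $H_X^{n-1}\cdot H$ bounded. By the Khovanskii--Teissier inequalities, the degree $(H_X+H)^n$ of the graph of $f$ is bounded.

Finally, suppose that $Y$ is smooth and that $T\subset Y$ is a prime divisor of degree $e$. General cones over $T$ show that $eH_Y-T$ is base point free. So $kH_Y-\Delta$ is nef if $\deg\Delta\le k$, and we may replace $H_Y$ by $kH_Y$.
\end{proof}

\section{Examples and optimality}\label{sec:examples}

The examples combine a badly approximable direction with $n$ equations of degree $e$ that meet with multiplicity $e^n$.

\begin{prop}[A family of examples]\label{prop:examples}
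Let $b,e\ge1$ and $q\ge2n+4$ be integers, and let $Y$ be $\Pj^n$ or $\Pj^1\times\Pj^{n-1}$, with affine coordinates $x_1,\dots,x_n$. There are a projective birational morphism $f\colon X\to Y$, a $1/q$-lc pair $(X,B)$ with $K_X+B$ nef over $Y$, and a prime divisor $E\subset X$, such that
\[
 \ord_Ex_1\ge\tfrac12b^{n-1}q^n,\qquad A(E,Y,0)\ge1+\tfrac12e^nb^{n-1}q^n,
\]
and $f_*B$ is the closure of a divisor of degree at most $2nbe$ on $\Af^n$.
\end{prop}
\begin{proof}
Put $\kappa=e^n$, $p=bq$, $\theta_1=1$, and $\theta_i=\kappa+p^{1-i}$ for $2\le i\le n$. For $u\in\R_{\ge0}^n$ define $\gamma=\gamma(u)=\min_iu_i/\theta_i$ and
\[
 a(u)=\frac{\gamma}{qp^{n-1}}+2b\kappa(u_1-\gamma)+b\sum_{i\ge2}(u_i-\theta_i\gamma).
\]
The integral vector $u^0=p^{n-1}(\theta_1,\dots,\theta_n)$ has $a(u^0)=1/q$.

We claim that $a(u)\ge1/q$ for every nonzero $u\in\Z_{\ge0}^n$. Otherwise, since $\theta_i\le2\kappa$, both $u_i-\theta_i\gamma$ and $\theta_i(u_1-\gamma)$ lie in $[0,1/p)$ for $i\ge2$. So $|u_i-\theta_iu_1|<1/p$. Taking $i=2,\dots,n$ in turn shows that $p^{i-1}$ divides $u_1$ and that $u_i=\theta_iu_1$. Then $u$ is a positive integral multiple of $u^0$, a contradiction.

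The vector $u'=(1,\kappa,\dots,\kappa)$ has $0\le1-\gamma(u')\le1/(p\kappa)$, so $a(u')\le(n+2)/q$. Put $s=q-n-2\ge q/2$ and $u^*=su^0+u'$. Then $a(u^*)=s/q+a(u')\le1$. The vector $u^*$ is primitive, because $u_1^*=sp^{n-1}+1$ and $u_n^*-\kappa u_1^*=s$.

The functions $z_1=x_1$ and $z_i=x_i-x_{i-1}^e$ are coordinates on $\Af^n$. Let $E$ be the divisor with monomial weights $u^*$ in these coordinates. Then $\ord_Ex_1=u_1^*$ and $A(E,Y,0)=\sum_iu_i^*$ satisfy the stated bounds.

We have an equality of ideals $(z_1^\kappa,z_2,\dots,z_n)=(x_n^e,z_2,\dots,z_n)$, and $\kappa/\theta_i\le1$ for $i\ge2$. So a valuation $w$ centered on $\Af^n$, with $u_i=w(z_i)$, satisfies
\[
 \kappa\gamma(u)=\frac{w(\mathfrak a)}N,\qquad\mathfrak a=\bigl(x_n^{eN},z_2^{N\kappa/\theta_2},\dots,z_n^{N\kappa/\theta_n}\bigr),
\]
where $N$ is sufficiently divisible. These generators have degree at most $eN$. Write $a(u)=\sum_i\lambda_iu_i-\tau\kappa\gamma(u)$, with $\lambda_1=2b\kappa$ and $\lambda_i=b$ for $i\ge2$. Then $0<\tau\le2nb$. For $w$ the order along a prime divisor, the inequality $A(w,Y,0)\ge\sum_iu_i$ gives
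\[
 A(w,Y,0)+\sum_i(\lambda_i-1)u_i-\frac\tau Nw(\mathfrak a)\ge a(u),
\]
with equality for $w=\ord_E$. If $u=0$, the left side is at least one.

Let $\Theta^+$ be $\tau/N$ times the average of sufficiently many hypersurfaces defined by general linear combinations of the generators of $\mathfrak a$. Let $\Theta^-$ be $\sum_i(\lambda_i-1)(z_i=0)$ plus a large multiple of $Y\setminus\Af^n$, and put $\Theta=\Theta^+-\Theta^-$. Checking on a log resolution containing $E$, we find that $(Y,\Theta)$ has all log discrepancies at least $1/q$, and that $A(E,Y,\Theta)=a(u^*)\le1$.

As in \cite[Proposition~2.14]{Jiao}, give this resolution the positive part of its crepant boundary and run a minimal model program over $Y$. Only components of the negative part can be contracted, so $E$ survives. The resulting pair $(X,B)$ is $1/q$-lc and nef over $Y$, and $f_*B=\Theta^+$ has degree at most $\tau e\le2nbe$.
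\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $q=\lfloor1/\eps\rfloor\ge1/(2\eps)$. For (1), apply Proposition~\ref{prop:examples} with $Y=\Pj^n$, $b=1$ and $e=\lfloor k/2n\rfloor\ge k/4n$. By \eqref{eq:negativity},
\[
 \ord_E\Delta\ge A(E,Y,0)-1\ge\frac12\Bigl(\frac k{8n\eps}\Bigr)^n.
\]

For (2), put $m=\lfloor r^{1/n}\rfloor$ and use the same example with $km$ in place of $k$. Take $H=f^*\cO_Y(m)$ and $D=(m/\deg\Delta)f^*\Delta$. Then
\[
 \ord_ED\ge\frac1{2k}\Bigl(\frac{km}{8n\eps}\Bigr)^n\ge c_nk^{n-1}r\eps^{-n}.
\]

For (3), put $m=\lfloor r^{1/(n-1)}\rfloor$ and take $Y=\Pj^1\times\Pj^{n-1}$, $e=1$ and $b=\lfloor km/2n\rfloor$. Let $F$ be the fiber over $x_1=0$, and let $H$ be the pullback of $\cO_{\Pj^{n-1}}(m)$. The hypotheses of Corollary~\ref{cor:fibers} hold by negativity, and
\[
 \ord_EF\ge\frac12\Bigl(\frac{km}{4n}\Bigr)^{n-1}(2\eps)^{-n}\ge c_nk^{n-1}r\eps^{-n}.\qedhere
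\]
\end{proof}

\end{document}
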